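\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\tFF}{\widetilde{\mathbb F}}
\newcommand{\lW}{\underline W}
\newcommand{\uW}{\overline W}

\title{A short proof of the existence of a value in mixed strategies for stochastic differential games without Isaacs condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

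\begin{document}
\maketitle

\begin{abstract}
Buckdahn, Li and Quincampoix studied a zero-sum stochastic differential game in which the players randomize their controls along a partition of the time interval and the pay-off is given by a backward stochastic differential equation. They proved that, as the mesh tends to zero, the lower and upper values converge to the unique viscosity solution of the Isaacs equation in mixed actions. We give a short proof of this theorem under the same assumptions. We apply Perron's method to maxima of finitely many smooth functions, each of which carries one fixed mixed action. Such a maximum tells the player what to do, and one computation with It\^o's formula shows that he obtains almost this amount. No dynamic programming principle, regularity of the value functions or measurable selection is needed.
\end{abstract}

\section{Introduction}

This paper concerns the two-person zero-sum game with state equation
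\begin{equation}\label{SDE}
dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s,u_s,v_s)\,dB_s,\quad s\in[t,T],\qquad X_t=x\in\R^d .
\end{equation}
Player 1 chooses $u$ and maximizes a pay-off, which Player 2 minimizes through $v$. The pay-off is the initial value of a backward stochastic differential equation (BSDE) with driver $f$ and terminal function $\Phi$. When $f$ does not involve the unknowns of the BSDE, its mean is $E[\Phi(X_T)+\int_t^Tf(s,X_s,u_s,v_s)\,ds]$.

Under Isaacs condition, the existence of a value is due to Fleming and Souganidis \cite{FS} and, for pay-offs given by BSDEs, to Buckdahn and Li \cite{BL}. Without this condition the players must randomize. For deterministic games this was done by Krasovskii and Subbotin \cite{KS} and by Buckdahn, Li and Quincampoix \cite{BLQ13}. In \cite{BLQ} the latter authors treated the stochastic case. On each interval of a partition $\pi$, each player has a private random signal, which is revealed at the end of the interval. Their main result \cite[Theorem 4.1]{BLQ} says that the resulting lower and upper values $W^\pi$ and $U^\pi$ have a common limit as the mesh $|\pi|$ tends to zero. The limit is the viscosity solution of a Hamilton--Jacobi--Bellman--Isaacs equation.

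Their proof analyzes $W^\pi$ and $U^\pi$ themselves. It shows by Cameron--Martin transformations that they are deterministic, establishes a dynamic programming principle, and proves equicontinuity in order to extract a limit. It then identifies the limit through a chain of auxiliary BSDEs and a comparison principle.

We prove the same theorem (Theorem \ref{main} below) and keep, of these steps, only the comparison principle. Consider $w=\max(\varphi_1,\dots,\varphi_m)$, where each $\varphi_i$ is smooth and, at the points where it attains the maximum, is a classical subsolution for one fixed mixed action $\mu_i$. At each point of the partition, Player 1 finds the largest $\varphi_i$ at the current state and draws his action from $\mu_i$. We show that this guarantees him $w$, up to an error that vanishes with $|\pi|$. The supremum of all such $w$ is a viscosity supersolution, since otherwise one more function could be added to the list. The same construction for Player 2 gives a subsolution, and the comparison principle closes the gap.

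The closest earlier work is S\^{\i}rbu's asymptotic Perron method \cite{S15}, which grew out of the stochastic Perron method of Bayraktar and S\^{\i}rbu \cite{BS}. The plan of enclosing the values between two Perron envelopes, and concluding by comparison and a Dini argument, is theirs. The paper \cite{S15} treats pure strategies and the pay-off $E[\Phi(X_T)]$. It suggests, without pursuing the matter, that an analytic version of the method could be useful for the game of \cite{BLQ}. Other games without Isaacs condition, again with expected terminal pay-off, are solved in \cite{S14} (mixing in continuous time) and \cite{HS} (random rules of priority). We know of no proof of the theorem of \cite{BLQ} other than the original one.

We depart from \cite{S15} in the choice of subsolutions. There they are defined by an approximate submartingale inequality, which has to be proved again for each function produced by the Perron construction. Ours are defined by pointwise inequalities, so that the construction only joins finite lists. Probability enters once, in Theorem \ref{verif}, and the BSDE is handled there on the whole of $[t,T]$, without backward semigroups.

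Several other ideas are borrowed. The local modification in Lemma \ref{perron} is Ishii's \cite{I}. Step-by-step feedback rules go back to \cite{KS}. Minima of finitely many smooth functions have been used to construct feedbacks in deterministic control \cite{AB} and in importance sampling \cite{DW}. The exponential weight in the proof of Theorem \ref{verif} is the usual device for comparing BSDEs \cite{EPQ}.

Section 2 describes the game. Section 3 proves the bounds on $W^\pi$ and $U^\pi$. Section 4 states and proves the convergence theorem.

\section{Preliminaries. The game along a partition}

The setting is that of \cite{BLQ}. A complete probability space carries a $d$-dimensional Brownian motion $B$, with augmented filtration $(\F^B_s)$, and standard normal variables $\zeta_{j,i}$, $j\ge1$, $i=1,2$, which are independent of each other and of $B$. Let $\mathcal H_j=\sigma\{\zeta_{l,1},\zeta_{l,2}:l\le j\}$. For a partition $\pi=\{0=t_0<\dots<t_n=T\}$ and $s\in[t_{j-1},t_j)$, set
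\[
\tF^\pi_s=\F^B_s\vee\mathcal H_{j-1},\qquad
\F^{\pi,i}_s=\tF^\pi_s\vee\sigma\{\zeta_{j,i}\},\qquad
\F^\pi_s=\F^B_s\vee\mathcal H_j .
\]
At $s=T$ we use these formulas with $j=n$. (Taking $\tF^\pi_T=\F^\pi_T$ instead would change nothing below.) The filtrations are denoted by $\tFF^\pi$, $\mathbb F^{\pi,i}$ and $\mathbb F^\pi$, and $B$ is a Brownian motion in each of them. We abbreviate $E_s=E[\,\cdot\,|\tF^\pi_s]$. Applied to a process, $E_s$ denotes the optional projection.

Let $U,V$ be compact metric spaces and $Q=[0,T]\times\R^d$. The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] The functions $b:Q\times U\times V\to\R^d$ and $\sigma:Q\times U\times V\to\R^{d\times d}$ are bounded, continuous, and Lipschitz in $x$ uniformly in the other variables. The function $\Phi:\R^d\to\R$ is bounded and Lipschitz.
\item[(A2)] The function $f:Q\times\R\times\R^d\times U\times V\to\R$ is Lipschitz in $(x,y,z)$ with a constant $L$. It is uniformly continuous on $\{|z|\le K\}$ for each $K$, and bounded on $\{z=0\}$.
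\end{itemize}
In particular, $|f|\le C(1+|z|)$.

\begin{definition}[Controls and strategies]\label{NAD}
The set $\mathcal U^\pi_{t,T}$ consists of the $U$-valued $\mathbb F^{\pi,1}$-predictable processes on $[t,T]$, and $\mathcal V^\pi_{t,T}$ of the $V$-valued $\mathbb F^{\pi,2}$-predictable ones. Equalities between controls are meant $ds\,dP$-a.e. A \emph{nonanticipative strategy with delay} for Player 1 is a map $\alpha:\mathcal V^\pi_{t,T}\to\mathcal U^\pi_{t,T}$ such that:
\begin{itemize}
\item[(i)] if $\tau$ is a $\pi$-valued $\tFF^\pi$-stopping time and $v=v'$ on $[\![t,\tau]\!]$, then $\alpha(v)=\alpha(v')$ on $[\![t,\tau]\!]$;
\item[(ii)] if $0\le j<n$ and $v=v'$ on $[t,t_j]$, then $\alpha(v)=\alpha(v')$ on $[t,t_{j+1}]$.
\end{itemize}
These maps form the set $\mathcal A^\pi_{t,T}$. The set $\mathcal B^\pi_{t,T}$ of strategies $\beta:\mathcal U^\pi_{t,T}\to\mathcal V^\pi_{t,T}$ of Player 2 is defined symmetrically.
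\end{definition}

Given $(t,x)\in Q$ and controls $u,v$, let $X$ be the continuous $\mathbb F^\pi$-adapted solution of \eqref{SDE}. The pay-off is $J^\pi(t,x;u,v)=Y_t$, where
\begin{equation}\label{BSDE}
dY_s=-E_s\bigl[f(s,X_s,Y_s,Z_s,u_s,v_s)\bigr]ds+Z_s\,dB_s+dM_s,\qquad Y_T=E_T[\Phi(X_T)].
\end{equation}
This equation is posed in $\tFF^\pi$. The process $Y$ is adapted and c\`adl\`ag, $Z$ is predictable, and $E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds]<\infty$. The process $M$ is a square integrable martingale with $M_t=0$ and $[M,B]=0$. Since the driver is Lipschitz and the data are bounded, there is exactly one such triple; see \cite[Section 5]{EPQ}.

By (ii), each iteration of the map $(u,v)\mapsto(\alpha(v),\beta(u))$ determines the controls on one more interval of $\pi$. The map therefore has a unique fixed point $(u,v)$, and one sets $J^\pi(t,x;\alpha,\beta)=J^\pi(t,x;u,v)$. The lower and upper values along $\pi$ are the random variables
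\[
W^\pi(t,x)=\esssup_{\alpha\in\mathcal A^\pi_{t,T}}\essinf_{\beta\in\mathcal B^\pi_{t,T}}J^\pi(t,x;\alpha,\beta),\qquad
U^\pi(t,x)=\essinf_{\beta\in\mathcal B^\pi_{t,T}}\esssup_{\alpha\in\mathcal A^\pi_{t,T}}J^\pi(t,x;\alpha,\beta).
\]
Clearly $W^\pi(t,x)\le U^\pi(t,x)$ a.s.

The Hamiltonian in mixed actions is
\begin{equation}\label{H}
H(t,x,y,p,A)=\sup_{\mu\in\mathcal P(U)}\inf_{\nu\in\mathcal P(V)}\iint\Bigl(\tfrac12\tr(\sigma\sigma^*A)+p\cdot b+f(t,x,y,p\sigma,u,v)\Bigr)\mu(du)\,\nu(dv),
\end{equation}
where $b,\sigma$ are evaluated at $(t,x,u,v)$ and $\mathcal P(\cdot)$ denotes the Borel probability measures. It is continuous, and Lipschitz in $(y,p,A)$ uniformly in $(t,x)$. By the minimax theorem \cite{Sion}, $\sup_\mu\inf_\nu\iint g\,d\mu\,d\nu=\inf_\nu\sup_\mu\iint g\,d\mu\,d\nu$ for every continuous $g$ on $U\times V$. So the order of the two operations in \eqref{H} does not matter.

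\begin{remark}[Symmetry]\label{sym}
Exchange the players, and replace $\Phi$ by $-\Phi$ and $f$ by $-f(t,x,-y,-z,u,v)$. This \emph{mirror game} satisfies (A1) and (A2). Its pay-off is $-J^\pi$, so its lower value is $-U^\pi$. By the minimax theorem, its Hamiltonian is $-H(t,x,-y,-p,-A)$.
\end{remark}

\section{Bounds for the lower and upper value functions}

In this section we show that a piecewise smooth subsolution is almost guaranteed to Player 1. From now on we also assume the following, which is Condition 4.1 of \cite{BLQ}. It passes to the mirror game.

\begin{condition}\label{cond}
Either $\sigma$ does not depend on $(u,v)$, or $f(t,x,y,z,u,v)=f_0(t,x,y,u,v)+f_1(t)\cdot z$.
\end{condition}

For $\varphi\in C^{1,2}(Q)$ define the following functions of $(t,x,u,v)$:
\[
\mathcal L\varphi=\partial_t\varphi+\tfrac12\tr(\sigma\sigma^*D^2\varphi)+D\varphi\cdot b,\qquad
\Sigma\varphi=D\varphi\,\sigma,\qquad
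F\varphi=\mathcal L\varphi+f(t,x,\varphi,\Sigma\varphi,u,v).
\]
Then
\begin{equation}\label{HF}
\partial_t\varphi+H(t,x,\varphi,D\varphi,D^2\varphi)=\sup_{\mu\in\mathcal P(U)}\min_{v\in V}\int_UF\varphi(t,x,u,v)\,\mu(du).
\end{equation}
Let $\mathcal T$ be the set of $\varphi\in C^{1,2}(Q)$ that depend only on $t$ when $|x|$ is large enough. For $\varphi\in\mathcal T$, the functions $\varphi$, $\mathcal L\varphi$ and $\Sigma\varphi$ are bounded and uniformly continuous.

\begin{definition}\label{elem}
A function $w$ on $Q$ is an \emph{elementary subsolution} if there is a finite list $(\varphi_i,\mu_i)_{1\le i\le m}$ in $\mathcal T\times\mathcal P(U)$ such that $w=\max_i\varphi_i$, $w(T,\cdot)\le\Phi$, and, for all $i$ and $(t,x)\in Q$,
\begin{equation}\label{active}
\varphi_i(t,x)=w(t,x)\quad\Longrightarrow\quad\int_UF\varphi_i(t,x,u,v)\,\mu_i(du)\ge0\ \text{ for all }v\in V.
\end{equation}
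We write $\mathcal S^-$ for the set of elementary subsolutions, and $\mathcal S^+$ for the set of negatives of elementary subsolutions of the mirror game.
\end{definition}

\begin{theorem}\label{verif}
Let $w\in\mathcal S^-$ and $w'\in\mathcal S^+$. There is a deterministic function $\varepsilon(\cdot)$ with $\varepsilon(0+)=0$ such that, for all $\pi$ and all $(t,x)\in Q$,
\begin{equation}\label{sandwich}
w(t,x)-\varepsilon(|\pi|)\le W^\pi(t,x)\le U^\pi(t,x)\le w'(t,x)+\varepsilon(|\pi|)\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
By Remark \ref{sym}, only the first inequality needs proof. It is clear for $t=T$. For $t<T$ it suffices to find $\alpha\in\mathcal A^\pi_{t,T}$ such that
\begin{equation}\label{goal}
J^\pi(t,x;\alpha(v),v)\ge w(t,x)-\varepsilon(|\pi|)\quad\text{a.s., for every }v\in\mathcal V^\pi_{t,T}.
\end{equation}
Put $s_j=t_j\vee t$. Below, $j$ runs over the indices with $t_j>t$.

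\medskip
\emph{Step 1. The strategy.} Fix a list $(\varphi_i,\mu_i)$ for $w$, and Borel maps $\xi_i:\R\to U$ that send the standard normal law to $\mu_i$. Given $v$, we build $u$ and the solution $X$ of \eqref{SDE} one interval at a time, by
\[
\theta_j=(s_{j-1},X_{s_{j-1}}),\qquad i_j=\min\{i:\varphi_i(\theta_j)=w(\theta_j)\},\qquad u_s=\xi_{i_j}(\zeta_{j,1}),\quad s\in(s_{j-1},s_j].
\]
The value $u_t$ is any fixed point of $U$. The variables $\theta_j$ and $i_j$ are $\tF^\pi_{s_{j-1}}$-measurable. Indeed, $X_{s_{j-1}}$ is either $x$ or the left limit of $X$ at $t_{j-1}$, and this limit is measurable for $\F^B_{t_{j-1}}\vee\mathcal H_{j-1}$. Hence $\alpha(v):=u$ belongs to $\mathcal U^\pi_{t,T}$.

Suppose that $v=v'$ on $[\![t,\tau]\!]$, with $\tau$ as in Definition \ref{NAD}, and let $\tau'=\tau\vee t$. If the two trajectories agree up to $s_{j-1}\wedge\tau'$, then $\alpha(v)=\alpha(v')$ on $(s_{j-1},s_j]\times\{\tau'\ge s_{j-1}\}$. By pathwise uniqueness, the trajectories then agree up to $s_j\wedge\tau'$. Induction on $j$ gives (i) and, for constant $\tau$, also (ii). Thus $\alpha\in\mathcal A^\pi_{t,T}$.

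\medskip
\emph{Step 2. A lower bound for the driver.} Fix $v$, let $u=\alpha(v)$, and let $(Y,Z,M)$ solve \eqref{BSDE}. For $s\in(s_{j-1},s_j)$ define the bounded processes
\[
y_s=\varphi_{i_j}(\theta_j),\qquad \ell_s=\mathcal L\varphi_{i_j}(\theta_j,u_s,v_s),\qquad z_s=\Sigma\varphi_{i_j}(\theta_j,u_s,v_s),\qquad\bar z_s=E_s[z_s].
\]
The variables $\theta_j,i_j,v_s$ are $\F^{\pi,2}_s$-measurable, while $\zeta_{j,1}$ is independent of $\F^{\pi,2}_s$. So \eqref{active} gives
\[
E\bigl[\ell_s+f(\theta_j,y_s,z_s,u_s,v_s)\,\big|\,\F^{\pi,2}_s\bigr]=\int_UF\varphi_{i_j}(\theta_j,u',v_s)\,\mu_{i_j}(du')\ge0 .
\]
Apply $E_s$. By Condition \ref{cond} we may then replace $z_s$ by $\bar z_s$: in the first case $z_s=\bar z_s$, and in the second $E_s[f_1(s_{j-1})\cdot(z_s-\bar z_s)]=0$. Therefore
\begin{equation}\label{frozen}
E_s\bigl[\ell_s+f(\theta_j,y_s,\bar z_s,u_s,v_s)\bigr]\ge0 .
\end{equation}

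Let $K$ bound all the $|\Sigma\varphi_i|$. The functions $\varphi_i$, $\mathcal L\varphi_i$, $\Sigma\varphi_i$ and the restriction of $f$ to $\{|z|\le K\}$ have a common bounded, nondecreasing modulus of continuity $\rho$ in $(t,x)$, uniform in the other variables. Set
\[
e_s=\rho\bigl(|\pi|+|X_s-X_{s_{j-1}}|\bigr),\qquad g_s=E_s\bigl[f(s,X_s,Y_s,Z_s,u_s,v_s)\bigr].
\]
In $g_s$, replace first $(Y_s,Z_s)$ by $(y_s,\bar z_s)$ and then $(s,X_s)$ by $\theta_j$. By \eqref{frozen},
\[
g_s\ge-E_s[\ell_s+e_s]-L|Y_s-y_s|-L|Z_s-\bar z_s|\qquad ds\,dP\text{-a.e.}
\]
With $\sgn q=q/|q|$ and $\sgn0=0$, put
\[
a_s=-L\sgn(Y_s-y_s),\qquad c_s=-L\sgn(Z_s-\bar z_s),\qquad\lambda_s=\ell_s+a_sy_s+c_s\cdot z_s .
\]
The processes $a$ and $c$ are $\tFF^\pi$-progressive and bounded by $L$, and the last inequality reads
\begin{equation}\label{driver}
g_s-a_sY_s-c_s\cdot Z_s\ge-E_s[\lambda_s+e_s].
\end{equation}

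\medskip
\emph{Step 3. It\^o's formula.} Let $d\Gamma_s=\Gamma_s(a_s\,ds+c_s\,dB_s)$ with $\Gamma_t=1$. This process is positive and $\tFF^\pi$-adapted, and $E_t[\sup_s\Gamma_s^2]\le C$. Here and below, $C$ depends only on $T$ and the coefficients. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the stochastic integrals in the next two computations are martingales.

Apply the product rule to $\Gamma Y$ in the filtration $\tFF^\pi$. Using $[M,B]=0$, then \eqref{driver} and the tower property, we get
\begin{equation}\label{one}
\begin{aligned}
Y_t&=E_t\Bigl[\Gamma_TY_T+\int_t^T\Gamma_s(g_s-a_sY_s-c_s\cdot Z_s)\,ds\Bigr]\\
&\ge E_t\Bigl[\Gamma_T\Phi(X_T)-\int_t^T\Gamma_s(\lambda_s+e_s)\,ds\Bigr].
\end{aligned}
\end{equation}
Next apply It\^o's formula to $\Gamma_s\varphi_{i_j}(s,X_s)$ on $[s_{j-1},s_j]$, in the filtration $\mathbb F^\pi$. Since $w\ge\varphi_{i_j}$, with equality at $\theta_j$,
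\begin{align*}
E_t\bigl[\Gamma_{s_j}w(s_j,X_{s_j})-\Gamma_{s_{j-1}}w(\theta_j)\bigr]
&\ge E_t\int_{s_{j-1}}^{s_j}\Gamma_s\bigl(\mathcal L\varphi_{i_j}+a_s\varphi_{i_j}+c_s\cdot\Sigma\varphi_{i_j}\bigr)(s,X_s,u_s,v_s)\,ds\\
&\ge E_t\int_{s_{j-1}}^{s_j}\Gamma_s\bigl(\lambda_s-(1+2L)e_s\bigr)\,ds .
\end{align*}
Sum over $j$, use $w(T,\cdot)\le\Phi$, and insert the result in \eqref{one}. The terms in $\lambda$ cancel, leaving
\begin{equation}\label{two}
Y_t\ge w(t,x)-(2+2L)\,E_t\int_t^T\Gamma_se_s\,ds .
\end{equation}
Finally, $E_t|X_s-X_{s_{j-1}}|^2\le C|\pi|$, because $b$ and $\sigma$ are bounded. Chebyshev's inequality gives
\[
E_t[e_s^2]\le\rho\bigl(|\pi|+|\pi|^{1/4}\bigr)^2+C\|\rho\|_\infty^2|\pi|^{1/2}.
\]
This bound does not depend on $t,x,s,v$, and it tends to zero with $|\pi|$. So \eqref{goal} follows from \eqref{two} by the Cauchy--Schwarz inequality.
\end{proof}

\section{The value in mixed strategies and its Isaacs equation}

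We now let the mesh tend to zero. The limit equation is
\begin{equation}\label{HJBI}
\partial_tW+H(t,x,W,DW,D^2W)=0\ \text{ on }[0,T)\times\R^d,\qquad W(T,\cdot)=\Phi .
\end{equation}

\begin{theorem}[{Buckdahn, Li and Quincampoix \cite[Theorem 4.1]{BLQ}}]\label{main}
Assume (A1), (A2) and Condition \ref{cond}. Then \eqref{HJBI} has a bounded continuous viscosity solution $W$, which is unique among continuous functions of polynomial growth. For every compact $K\subset Q$,
\[
\sup_{(t,x)\in K}\Bigl(\|W^\pi(t,x)-W(t,x)\|_{L^\infty(P)}+\|U^\pi(t,x)-W(t,x)\|_{L^\infty(P)}\Bigr)\longrightarrow0\quad\text{as }|\pi|\to0 .
\]
\end{theorem}

\begin{remark}
In \cite{BLQ}, the variables $W^\pi(t,x)$ and $U^\pi(t,x)$ are first shown to be a.s.\ constant and are identified with their expectations. The statement above does not need that fact. It implies that these expectations converge to $W$ uniformly on compacts along every sequence of partitions with vanishing mesh, which is the formulation in \cite{BLQ}.
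\end{remark}

\begin{definition}
An upper semicontinuous function $W:Q\to\R$ is a \emph{viscosity subsolution} of \eqref{HJBI} if $W(T,\cdot)\le\Phi$ and the expression \eqref{HF} is nonnegative whenever $\varphi\in C^{1,2}(Q)$, $t<T$, and $W-\varphi$ has a local maximum equal to zero at $(t,x)$. A lower semicontinuous function is a \emph{supersolution} if the same holds with local minima and with both inequalities reversed. A \emph{solution} is both.
\end{definition}

We use the standard comparison principle. It is quoted in \cite{BLQ} for continuous functions. Since we need it for semicontinuous ones, the usual proof is included at the end of the section.

\begin{proposition}\label{comp}
If $W_1$ is a subsolution and $W_2$ a supersolution of \eqref{HJBI}, both of polynomial growth, then $W_1\le W_2$ on $Q$.
\end{proposition}

The proof of Theorem \ref{main} rests on two lemmas about the envelopes
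\[
\lW=\sup_{w\in\mathcal S^-}w,\qquad\uW=\inf_{w'\in\mathcal S^+}w' .
\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] The set $\mathcal S^-$ is nonempty, and $\lW(T,\cdot)=\Phi$.
\item[(ii)] Both envelopes are bounded, and $\lW\le\uW$.
\item[(iii)] If $\psi$ is continuous and $\psi<\lW$ on a compact set $K\subset Q$, then $\psi<w$ on $K$ for some $w\in\mathcal S^-$. Moreover, $\mathcal S^-$ is stable under finite maxima.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $x_0$ and $\delta>0$, choose a smooth $\psi\le\Phi$ on $\R^d$, constant outside a ball, with $\psi(x_0)\ge\Phi(x_0)-\delta$. Let $\varphi(t,x)=\psi(x)-\gamma(T-t)$. Since $|f|\le C(1+|z|)$, we have $F\varphi\ge0$ everywhere when $\gamma$ is large. Then $\varphi\in\mathcal S^-$, with any $\mu$. Hence $\lW(T,\cdot)\ge\Phi$, and the reverse inequality holds by definition.

(ii) Letting $|\pi|\to0$ in \eqref{sandwich} gives $w\le w'$ for all $w\in\mathcal S^-$ and $w'\in\mathcal S^+$. Both sets consist of bounded functions, and both are nonempty by (i) and symmetry.

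(iii) Joining two lists can only shrink the set where a given $\varphi_i$ attains the maximum. So \eqref{active} is preserved, and $\mathcal S^-$ is stable under finite maxima. The relatively open sets $\{w>\psi\}$, $w\in\mathcal S^-$, cover $K$. Take the maximum over a finite subcover.
\end{proof}

\begin{lemma}\label{perron}
The function $\lW$ is a supersolution of \eqref{HJBI}, and $\uW$ is a subsolution.
\end{lemma}

\begin{proof}
By Remark \ref{sym} it is enough to treat $\lW$. As a supremum of continuous functions it is lower semicontinuous, and it equals $\Phi$ at time $T$. Suppose that $\lW-\phi$ has a local minimum equal to zero at $q_0=(t_0',x_0)$, where $t_0'<T$ and $\phi\in C^{1,2}(Q)$, and that the required inequality fails. By \eqref{HF}, some $\mu\in\mathcal P(U)$ satisfies $\min_v\int F\phi(q_0,u,v)\,\mu(du)>0$.

After subtracting $|q-q_0|^4$ from $\phi$, we may assume that the minimum is strict. Write $N_r=\{q\in Q:|q-q_0|<r\}$. By continuity, there are $r\in(0,T-t_0')$ and $\delta_0>0$ such that $\phi<\lW$ on $\overline{N_{2r}}\setminus\{q_0\}$ and
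\begin{equation}\label{bump}
\int_UF(\phi+\delta)(q,u,v)\,\mu(du)\ge0\qquad\text{for }q\in N_r,\ v\in V,\ 0\le\delta\le\delta_0 .
\end{equation}

Fix $w_0\in\mathcal S^-$ and a constant $\kappa<\inf w_0-\delta_0$. Take a smooth $\chi:Q\to[0,1]$ equal to $1$ on $N_r$ and to $0$ outside $N_{2r}$, and put $\varphi=\chi\phi+(1-\chi)\kappa\in\mathcal T$. Then $\varphi<\lW$ on the compact set $\overline{N_{2r}}\setminus N_r$. By Lemma \ref{basic}(iii), there are $w\in\mathcal S^-$ with $w\ge w_0$ and $\delta\in(0,\delta_0]$ such that $\varphi+\delta<w$ on this set. By the choice of $\kappa$, the same inequality holds on all of $Q\setminus N_r$, and in particular at time $T$.

Append $(\varphi+\delta,\mu)$ to the list of $w$. The new function can attain the maximum only in $N_r$, where \eqref{bump} applies. The old functions attain it only where they did before. Hence $\max(w,\varphi+\delta)\in\mathcal S^-$. Its value at $q_0$ is $\lW(q_0)+\delta$, which contradicts the definition of $\lW$.
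\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{perron} and Proposition \ref{comp} give $\uW\le\lW$. By Lemma \ref{basic}(ii), the two envelopes are therefore one function $W$. It is a bounded continuous viscosity solution, and uniqueness follows from Proposition \ref{comp}.

Let $K\subset Q$ be compact and $\delta>0$. By Lemma \ref{basic}(iii) and symmetry, there are $w\in\mathcal S^-$ and $w'\in\mathcal S^+$ with $w>W-\delta$ and $w'<W+\delta$ on $K$. By \eqref{sandwich}, for every $\pi$ of small enough mesh and every $(t,x)\in K$,
\[
W(t,x)-2\delta\le W^\pi(t,x)\le U^\pi(t,x)\le W(t,x)+2\delta\qquad\text{a.s.}\qedhere
\]
\end{proof}

\begin{remark}
The proof also produces nearly optimal strategies. By \eqref{goal}, one finite list $(\varphi_i,\mu_i)$ guarantees $W-2\delta$ to Player 1, from every initial point in $K$ and along every sufficiently fine partition. He needs only the current time and state, and finitely many mixed actions.
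\end{remark}

It remains to prove Proposition \ref{comp}. We follow the doubling of variables in \cite{CIL}. For a function $g$ on a locally compact set $\mathcal O\subset\R^{d+1}$, let $\bar J^+g(q)$ be the set of limits of the gradient--Hessian pairs of $C^2$ functions $\phi_k$ at points $q_k$, where $g-\phi_k$ has a local maximum on $\mathcal O$ at $q_k$ and $(q_k,g(q_k))\to(q,g(q))$. Put $\bar J^-g=-\bar J^+(-g)$. The maximum principle for semicontinuous functions \cite[Theorem 3.2]{CIL} states the following.

\begin{quote}
Let $W_1$ and $-W_2$ be upper semicontinuous on $\mathcal O$, let $\Theta$ be $C^2$, and suppose that $W_1(q)-W_2(q')-\Theta(q,q')$ has a local maximum on $\mathcal O\times\mathcal O$ at $(q,q')$. For each $\eta>0$ there are symmetric matrices $S,S'$ such that $(D_q\Theta,S)\in\bar J^+W_1(q)$, $(-D_{q'}\Theta,S')\in\bar J^-W_2(q')$ and $\operatorname{diag}(S,-S')\le D^2\Theta+\eta(D^2\Theta)^2$, all derivatives being taken at $(q,q')$.
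\end{quote}

\begin{proof}[Proof of Proposition \ref{comp}]
\emph{Step 1. Two reductions.} Let $\Psi=e^{\gamma(T-t)}(1+|x|^2)^N$, where $2N$ exceeds the orders of growth of $W_1$ and $W_2$. We have $|D\Psi|+|D^2\Psi|\le C_N\Psi$, and $H$ is Lipschitz in $(y,p,A)$. So for large $\gamma$ and every $\delta>0$, the function $W_1-\delta\Psi$ is a subsolution and $W_2+\delta\Psi$ is a supersolution. We may thus assume that $W_1\to-\infty$ and $W_2\to+\infty$ as $|x|\to\infty$, uniformly in $t$.

Next multiply both functions by $e^{\kappa t}$, with $\kappa=L+1$. This replaces $\Phi$ by $e^{\kappa T}\Phi$ and $f$ by $e^{\kappa t}f(t,x,e^{-\kappa t}y,e^{-\kappa t}z,u,v)-\kappa y$, which is again continuous, and Lipschitz in $(x,y,z)$. We may thus also assume that $H+y$ is nonincreasing in $y$.

\medskip
\emph{Step 2. Doubling the variables.} Suppose that $m=\max_Q(W_1-W_2)>0$. For $l\ge k\ge1$, let $(t,x),(s,x')\in Q$ maximize
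\[
W_1(t,x)-W_2(s,x')-\Theta,\qquad\Theta=\tfrac k2|x-x'|^2+\tfrac l2|t-s|^2 .
\]
The maximum is at least $m$. Hence $x$, $x'$, $y:=W_2(s,x')$ and $\Theta$ are bounded independently of $k$ and $l$. Along any sequence with $k\to\infty$, a subsequence of the two points converges to a common limit. By semicontinuity, this limit maximizes $W_1-W_2$, and $\Theta\to0$ along the subsequence. Since $W_1\le W_2$ at time $T$, it follows that $t,s<T$ for large $k$, and that $k|x-x'|^2\to0$, both uniformly in $l\ge k$.

Apply the maximum principle on $\mathcal O=[0,T)\times\R^d$ with $\eta=1/k$, and let $A,A'$ be the spatial blocks of $S,S'$. As $D^2\Theta$ does not couple time and space,
\begin{equation}\label{matrix}
A\xi\cdot\xi-A'\xi'\cdot\xi'\le3k|\xi-\xi'|^2,\qquad\xi,\xi'\in\R^d .
\end{equation}
With $p=k(x-x')$, the viscosity inequalities and the continuity of $H$ give
\[
H(s,x',y,p,A')\le-l(t-s)\le H(t,x,W_1(t,x),p,A)\le H(t,x,y,p,A)-m .
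\]
The last inequality uses $W_1(t,x)\ge y+m$. Write $b,\sigma$ for the coefficients at $(t,x,u,v)$ and $b',\sigma'$ for those at $(s,x',u,v)$. Applying \eqref{matrix} to the columns of $\sigma$ and $\sigma'$, we obtain
\begin{align*}
m&\le\max_{u,v}\Bigl(\tfrac{3k}2|\sigma-\sigma'|^2+|p|\,|b-b'|+\bigl|f(t,x,y,p\sigma,u,v)-f(s,x',y,p\sigma',u,v)\bigr|\Bigr)\\
&\le C\bigl(k|x-x'|^2+|x-x'|\bigr)+\rho_k(|t-s|).
\end{align*}
Here $C$ comes from the Lipschitz constants and does not depend on $k$ or $l$. The modulus $\rho_k$ comes from the uniform continuity of the coefficients on compact sets, and depends on $k$ but not on $l$. Since $l|t-s|^2$ is bounded, we can choose $l=l(k)$ with $\rho_k(|t-s|)\le1/k$. Letting $k\to\infty$ gives $m\le0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Ancona, F. and Bressan, A. (2007). Nearly time optimal stabilizing patchy feedbacks. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{24}. arXiv:math/0512531.

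\bibitem{BS} Bayraktar, E. and S\^{\i}rbu, M. (2013). Stochastic Perron's method for Hamilton--Jacobi--Bellman equations. \emph{SIAM J. Control Optim.} \textbf{51}. arXiv:1212.2170.

\bibitem{BL} Buckdahn, R. and Li, J. (2008). Stochastic differential games and viscosity solutions of Hamilton--Jacobi--Bellman--Isaacs equations. \emph{SIAM J. Control Optim.} \textbf{47} 444--475.

\bibitem{BLQ13} Buckdahn, R., Li, J. and Quincampoix, M. (2013). Value function of differential games without Isaacs conditions. An approach with nonanticipative mixed strategies. \emph{Internat. J. Game Theory} \textbf{42}. arXiv:1202.1443.

\bibitem{BLQ} Buckdahn, R., Li, J. and Quincampoix, M. (2014). Value in mixed strategies for zero-sum stochastic differential games without Isaacs condition. \emph{Ann. Probab.} \textbf{42} 1724--1768.

\bibitem{CIL} Crandall, M. G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} \textbf{27} 1--67.

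\bibitem{DW} Dupuis, P. and Wang, H. (2007). Subsolutions of an Isaacs equation and efficient schemes for importance sampling. \emph{Math. Oper. Res.} \textbf{32} 723--757.

\bibitem{EPQ} El Karoui, N., Peng, S. and Quenez, M. C. (1997). Backward stochastic differential equations in finance. \emph{Math. Finance} \textbf{7} 1--71.

\bibitem{FS} Fleming, W. H. and Souganidis, P. E. (1989). On the existence of value functions of two-player, zero-sum stochastic differential games. \emph{Indiana Univ. Math. J.} \textbf{38} 293--314.

\bibitem{HS} Hern\'andez-Hern\'andez, D. and S\^{\i}rbu, M. (2016). Zero-sum stochastic differential games without the Isaacs condition: random rules of priority and intermediate Hamiltonians. arXiv:1609.09173.

\bibitem{I} Ishii, H. (1987). Perron's method for Hamilton--Jacobi equations. \emph{Duke Math. J.} \textbf{55} 369--384.

\bibitem{KS} Krasovskii, N. N. and Subbotin, A. I. (1988). \emph{Game-Theoretical Control Problems}. Springer, New York.

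\bibitem{Sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} \textbf{8} 171--176.

\bibitem{S14} S\^{\i}rbu, M. (2014). On martingale problems with continuous-time mixing and values of zero-sum games without the Isaacs condition. \emph{SIAM J. Control Optim.} \textbf{52}. arXiv:1307.4686.

\bibitem{S15} S\^{\i}rbu, M. (2015). Asymptotic Perron's method and simple Markov strategies in stochastic games and control. \emph{SIAM J. Control Optim.} \textbf{53}. arXiv:1402.7030.

\end{thebibliography}

\end{document}
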